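\documentclass{JHEP3}
\usepackage{amsmath,amssymb}

\def\gl{\tilde g}
\def\sq{\tilde q}
\def\lR{\tilde l_R}
\def\NO{\tilde\chi^0_1}
\def\NT{\tilde\chi^0_2}
\def\qN{q_{\rm n}}
\def\qF{q_{\rm f}}
\def\lN{l_{\rm n}}
\def\lF{l_{\rm f}}
\def\mgl{m_{\gl}}
\def\msq{m_{\sq}}
\def\mlR{m_{\lR}}
\def\mNO{m_{\NO}}
\def\mNT{m_{\NT}}
\def\low{{\rm low}}
\def\high{{\rm high}}
\def\KK{\mathcal{K}}
\allowdisplaybreaks

\title{Gluino Cascade Endpoints and Sparticle Masses without Quark Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The endpoint analysis of the five-sparticle gluino cascade has relied on knowing which jet comes from the gluino and which from the squark. In this paper we remove that assumption. Eleven ordered invariant masses can be formed without it, and the endpoints of four of them have not been calculated. We obtain three in closed form. The fourth is obtained in radicals, except for one ordering of the mass splittings, where it is given exactly as the maximum of an elementary function of two angles. We then show that the eleven endpoints do not determine the masses: on an open set of spectra they are all reproduced by a second spectrum. Finally we give seven upper endpoints, which require no identification of quarks or leptons, and an explicit inversion that returns all five masses uniquely for every spectrum. The jet energy scale can be eliminated from the result. Uniqueness extends to chains with any number of quarks.}

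\begin{document}

\section{Introduction}\label{sect:intro}

In supersymmetric models with conserved R-parity, a heavy sparticle decays in steps to the lightest one, which leaves the detector unseen. The sparticles then produce no mass peaks. Their masses can instead be inferred from the largest values taken by the invariant masses of the visible particles \cite{Hinchliffe,Allanach,GMO1}. Gjelsten, Miller and Osland \cite{GMO2} developed this endpoint method for the chain
\begin{equation}\label{eq:chain}
\gl\to\sq\,\qN\to\NT\qF\qN\to\lR\lN\qF\qN\to\NO\lF\lN\qF\qN ,
\end{equation}
where `n' and `f' label the near and far particles.

Their analysis orders the two leptons by invariant mass, but it separates $\qN$ from $\qF$ by the hardness of the jets, which works only for suitable spectra. If the quarks are also ordered by invariant mass, one is left with eleven variables,
\begin{equation}\label{eq:eleven}
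m_{ll},\quad m_{qq},\quad m_{qqll},\quad m_{qql(\high,\low)},\quad
m_{qll(\high,\low)},\quad m_{ql(1)}\ge m_{ql(2)}\ge m_{ql(3)}\ge m_{ql(4)} .
\end{equation}
This set was proposed in Sect.~2.2 of \cite{GMO2}. The endpoints of $m_{qll(\low)}$, $m_{ql(2)}$, $m_{ql(3)}$ and $m_{ql(4)}$ were left there as an open problem.

Ordered endpoints have since been found for other decays. Kim, Matchev and Park \cite{KMP} treat cascades with three visible particles, and direct decays with any number. Klimek \cite{Klimek} treats four visible particles when there is a three-body vertex, and orders particles that come from the same vertex. Neither work covers (\ref{eq:chain}), and we are not aware of a solution elsewhere.

A second question is whether endpoints fix the masses. For the squark chain, which is (\ref{eq:chain}) without its first step, the standard endpoints can have several solutions \cite{GMO1,GMO3}, and Burns, Matchev and Park \cite{BMP} classified the exact twin spectra. The known remedies for that chain use the shapes of the distributions \cite{Shapes}, the boundaries of two-dimensional distributions \cite{BMP,CT}, or new variables symmetric in the leptons \cite{MMPP}. All of them take the quark as identified. There are also methods that use whole events, through the mass-shell equations \cite{KNP} or the full boundary of phase space \cite{AKK}. Here we use only upper endpoints of one-dimensional distributions.

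The paper is organised as follows. In Sect.~\ref{sect:calc} we calculate the missing endpoints. In Sect.~\ref{sect:masses} we show that the set (\ref{eq:eleven}) has exact twins, and replace it by a set that has none and can be inverted explicitly. Sect.~\ref{sect:long} treats any number of quarks, and Sect.~\ref{sect:concl} concludes. The longest calculation, that of $m_{ql(3)}^{\max}$, is in App.~\ref{app:third}.

Throughout, sparticles are on shell, quarks and leptons are massless, and $\mNO>0$. The visible particles are assumed to belong to the same chain. An endpoint is the maximum of a variable over phase space.

\section{Endpoints for unidentified quarks}\label{sect:calc}

\subsection{Endpoint expressions}

We describe a spectrum by
\begin{equation}
M=\mNT^2,\quad \Delta_1=\mgl^2-\msq^2,\quad \Delta_2=\msq^2-\mNT^2,\quad
c=1-\frac{\mlR^2}{\mNT^2},\quad d=1-\frac{\mNO^2}{\mlR^2}.
\end{equation}
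The first three are arbitrary positive numbers, and $c,d\in(0,1)$. Let $\Delta_+$ and $\Delta_-$ be the larger and the smaller of $\Delta_1,\Delta_2$, and let $D=\Delta_1+\Delta_2$. For the lepton sector we define
\begin{equation}
R=1-c,\quad \epsilon=c+dR=1-\frac{\mNO^2}{\mNT^2},\quad h=\max(c,d),\quad
\ell_0=\frac{d}{1+d},\quad \ell=\min(c,\ell_0).
\end{equation}
Note that $c\le\ell_0$ is equivalent to $c\le dR$.

We will use the known endpoints \cite{Allanach,GMO1,GMO2}
\begin{equation}\label{eq:LJ}
L\equiv(m_{ll}^{\max})^2=Mcd,\qquad
J\equiv(m_{qq}^{\max})^2=\frac{\Delta_1\Delta_2}{M+\Delta_2},
\end{equation}
and the squared $m_{qll}$ endpoint of a squark chain with squark mass $\mu=\sqrt{M+\Delta}$,
\begin{equation}\label{eq:F}
F(\Delta)=\begin{cases}
\Delta\epsilon & \text{for } \mu/\mNT>\mNT/\mNO,\\
\Delta c+L & \text{for } \mNT/\mlR>(\mu/\mNT)(\mlR/\mNO),\\
\Delta d+L & \text{for } \mlR/\mNO>\mu/\mlR,\\
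(\mu-\mNO)^2 & \text{otherwise.}
\end{cases}
\end{equation}

Write $T_r=(m_{ql(r)}^{\max})^2$. For every spectrum we find
\begin{align}
(m_{qll(\high)}^{\max})^2&=F(\Delta_+), &
(m_{qll(\low)}^{\max})^2&=F(\Delta_-),\label{eq:qll}\\
T_1&=\Delta_+h, &
T_2&=\max(\Delta_+\ell,\ \Delta_-h),\label{eq:T12}\\
T_3&:\ \text{see Eq.~(\ref{eq:T3})}, &
T_4&=\Delta_-\ell ,\label{eq:T34}
\end{align}
together with the bound
\begin{equation}\label{eq:T3bound}
T_3\le\min(\Delta_+\ell,\ \Delta_-h).
\end{equation}
The expressions for $m_{qll(\high)}^{\max}$ and $T_1$ follow from \cite{GMO2} and are listed for completeness.

\subsection{Endpoint calculation}\label{subsect:calc}

Let $p_1,\dots,p_4$ be the momenta of $\qN,\qF,\lN,\lF$. Let $P_1,P_2,P_3$ be those of $\sq,\NT,\lR$, so that $P_1=P_2+p_2$ and $P_3=P_2-p_3$. Put $x_{ij}=2p_i\cdot p_j$ and $E_i=2p_i\cdot P_2$. The mass-shell conditions read
\begin{equation}\label{eq:shell}
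E_1=\Delta_1-x_{12},\qquad E_2=\Delta_2,\qquad E_3=cM,\qquad E_4=dRM+x_{34}.
\end{equation}

One elementary fact is used repeatedly. Suppose a massless momentum $p$ has $2p\cdot P=\nu P^2$ and a free direction in the rest frame of $P$. Let $V$ be future-directed and timelike or lightlike. Evaluating in that frame gives
\begin{equation}\label{eq:onestep}
\max\, 2p\cdot V=\text{the larger root $G$ of }\ G^2-2\nu(V\cdot P)\,G+\nu^2P^2V^2=0 .
\end{equation}
For lightlike $V$, the product $2p\cdot V$ takes every value from $0$ to $2\nu V\cdot P$. The pair $(\nu,P)$ is $(c,P_2)$ for $p_3$, $(d,P_3)$ for $p_4$, and $(\Delta_1/\msq^2,P_1)$ for $p_1$.

Fix the quark $i$. Then $x_{i3}$ ranges over $[0,cE_i]$, and for given $p_3$ the invariant $x_{i4}$ ranges over $[0,d(E_i-x_{i3})]$. So the point $(x_{i3},x_{i4})/E_i$ fills the convex quadrilateral
\begin{equation}
\KK=\{(\xi,\eta):\ 0\le\xi\le c,\ \ 0\le\eta\le d(1-\xi)\},
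\end{equation}
which is familiar from the squark chain \cite{BMP,CT}. On it,
\begin{equation}\label{eq:Kmax}
\max_\KK\,(\xi+\eta)=\epsilon,\qquad \max_\KK\,\max(\xi,\eta)=h,\qquad
\max_\KK\,\min(\xi,\eta)=\ell .
\end{equation}
Since $\xi+\eta\le d+(1-d)\xi$, the first maximum is reached only at the corner $(c,dR)$.

The two quarks can be made extremal in the same event. By (\ref{eq:shell}) we always have $E_i\le\Delta_i$. If the quarks are parallel, then $x_{12}=0$ and both bounds are saturated. Moreover, $(x_{i3},x_{i4})/E_i$ depends on the quark only through its direction. Hence for each $(\xi,\eta)\in\KK$ there is a \emph{parallel event} with
\begin{equation}\label{eq:parallel}
(x_{13},x_{14})=\Delta_1(\xi,\eta),\qquad (x_{23},x_{24})=\Delta_2(\xi,\eta).
\end{equation}

Now let $g\ge0$ be continuous and homogeneous of degree one, with maximum $\hat g$ on $\KK$. Every event has $g(x_{i3},x_{i4})\le\Delta_i\hat g$. By convexity, the sum of the two pairs lies in $(E_1+E_2)\KK$, so $g$ of that sum is at most $D\hat g$. One parallel event saturates all these bounds. We therefore have the endpoints
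\begin{equation}\label{eq:factor}
\begin{aligned}
\max_i\, g(x_{i3},x_{i4})&:\quad \Delta_+\hat g,\\
\min_i\, g(x_{i3},x_{i4})&:\quad \Delta_-\hat g,\\
g(x_{13}+x_{23},\,x_{14}+x_{24})&:\quad D\hat g .
\end{aligned}
\end{equation}

The first line with $g=\max$ gives $T_1$, and the second with $g=\min$ gives $T_4$. The two largest quark--lepton masses of an event belong either to the same quark or to different quarks, so
\begin{equation}
m_{ql(2)}^2=\max\Big\{\max_i\min(x_{i3},x_{i4}),\ \min_i\max(x_{i3},x_{i4})\Big\}.
\end{equation}
This gives $T_2$. Any three of the four masses include a pair of each kind, which gives (\ref{eq:T3bound}).

Finally, $m_{q_ill}^2=x_{34}+E_i(\xi+\eta)$. By its definition, $F(\Delta)$ is the maximum of $x_{34}+\Delta(\xi+\eta)$ over the lepton configurations. Thus $F$ is non-decreasing and $m_{q_ill}^2\le F(\Delta_i)$. Take parallel quarks and the lepton configuration that is optimal for $\Delta_-$. One quark then gives $F(\Delta_-)$ and the other gives at least as much. The configuration that is optimal for $\Delta_+$ gives $F(\Delta_+)$. This proves (\ref{eq:qll}).

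\section{Masses from endpoints}\label{sect:masses}

\subsection{Twin spectra}\label{subsect:twins}

Although there are eleven endpoints and only five masses, the masses are not always determined. Consider the open region
\begin{equation}\label{eq:region}
\Delta_-dR>\Delta_+c,\qquad (1+D/M)R<1,\qquad (1+D/M)(1-d)<R .
\end{equation}
The first condition gives $\ell=c$ and $h=d$. The other two say that $\mNT/\mlR>\mgl/\mNT$ and $\mlR/\mNO>\mgl/\mlR$. Under these two conditions, Sect.~2.1 of \cite{GMO2} gives the squared endpoints $Dc$, $Dd$ and $Dd+L$ for $m_{qq\lN}$, $m_{qq\lF}$ and $m_{qqll}$. The third line of (\ref{eq:F}) applies to both $\Delta_\pm$.

The parallel event at the corner $(c,dR)$ has $m_{qql(\low)}^2=Dc$, the most that $m^2_{qq\lN}$ allows. It also has $m_{ql(3)}^2=\Delta_+c$, which saturates (\ref{eq:T3bound}). In the order of (\ref{eq:eleven}), the squared endpoints are therefore
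\begin{equation}\label{eq:list}
L,\ \ J,\ \ Dd+L,\ \ Dd,\ \ Dc,\ \ \Delta_+d+L,\ \ \Delta_-d+L,\ \
\Delta_+d,\ \ \Delta_-d,\ \ \Delta_+c,\ \ \Delta_-c .
\end{equation}

With $\lambda=\Delta_1/\Delta_2$, consider the map
\begin{equation}\label{eq:twin}
(M,\Delta_1,\Delta_2,c,d)\ \to\ (\lambda^2M,\ \lambda\Delta_2,\ \lambda\Delta_1,\ c/\lambda,\ d/\lambda).
\end{equation}
It preserves $L$, $\Delta_\pm c$ and $\Delta_\pm d$. It also preserves $J$, because $\lambda^2M+\lambda\Delta_1=\lambda^2(M+\Delta_2)$. So whenever $\lambda\ne1$ and both spectra are physical and satisfy (\ref{eq:region}), \emph{two different spectra share all eleven endpoints}.

These requirements define an open set, and it is not empty. In units of $(100~{\rm GeV})^2$ for the first three entries, the spectra $(16,\,1.6,\,1.28,\,\frac14,\,\frac34)$ and $(25,\,1.6,\,2,\,\frac15,\,\frac35)$ both satisfy (\ref{eq:region}) and are related by $\lambda=5/4$. Their masses in GeV are
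\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
 & $\mgl$ & $\msq$ & $\mNT$ & $\mlR$ & $\mNO$\\
\hline
first spectrum & 434.5 & 415.7 & 400.0 & 346.4 & 173.2\\
second spectrum & 534.8 & 519.6 & 500.0 & 447.2 & 282.8\\
\hline
\end{tabular}
\end{center}
The map exchanges the roles of the two quarks, so this ambiguity is distinct from those of the squark chain \cite{GMO3,BMP}.

\subsection{Unique inversion}\label{subsect:inversion}

We now subtract the dilepton or diquark mass event by event. Define
\begin{equation}
u_\pm=m_{qll(\high,\low)}^2-m_{ll}^2,\qquad
v_\pm=m_{qql(\high,\low)}^2-m_{qq}^2,\qquad z=v_++2v_- ,
\end{equation}
where $+$ goes with `high' and $-$ with `low'. For a single quark, the variable $m_{qll}^2-m_{ll}^2$ and its endpoint are known and are central to \cite{MMPP}. None of the five variables refers to a near or far label. Denote their endpoints by $U_\pm$, $V_\pm$ and $Z$. By (\ref{eq:Kmax}) and (\ref{eq:factor}),
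\begin{equation}\label{eq:UVZ}
U_\pm=\Delta_\pm\epsilon,\qquad V_+=Dh,\qquad V_-=D\ell,\qquad
Z=D\max_\KK\,[\,\xi+\eta+\min(\xi,\eta)\,].
\end{equation}
The function in brackets is linear on each side of the diagonal. Checking the corners of the two pieces gives $Z=D(2c+dR)$ for $c\le\ell_0$, and $Z=D\max(3\ell_0,\,c+2dR)$ otherwise.

\emph{For every spectrum, the seven endpoints $L,J,U_\pm,V_\pm,Z$ determine the five masses.} The solution is as follows. Put $S=U_++U_-$ and $W=V_++V_--S$. Then
\begin{equation}\label{eq:dD}
\begin{aligned}
d&=\frac{W}{V_-}, & D&=\frac{V_+}{d} && \text{if } Z=S+V_-,\\[1mm]
d&=\min\Big(\frac{V_+-V_-}{V_-},\ \frac{W}{V_+-V_-}\Big),\quad & D&=\frac{(1+d)V_-}{d}\quad && \text{if } Z<S+V_- .
\end{aligned}
\end{equation}
In both cases $\epsilon=S/D$ and $c=(\epsilon-d)/(1-d)$, and
\begin{equation}\label{eq:masses}
\begin{gathered}
\mNT^2=\frac{L}{cd},\qquad \mlR^2=(1-c)\,\mNT^2,\qquad \mNO^2=(1-\epsilon)\,\mNT^2,\\
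\msq^2=\frac{U_+U_-}{\epsilon^2J},\qquad \mgl^2=\mNT^2+D .
\end{gathered}
\end{equation}

To prove this, note that $S=D\epsilon$. By (\ref{eq:UVZ}) we have $Z\le S+V_-$, with equality exactly when one point of $\KK$ maximises both $\xi+\eta$ and $\min(\xi,\eta)$. That point can only be $(c,dR)$. For $c\le\ell_0$ we have $\min(c,dR)=c=\ell$. For $c>\ell_0$ we have $dR<d(1-\ell_0)=\ell_0=\ell$. So the first line of (\ref{eq:dD}) is selected if and only if $c\le\ell_0$.

In that case $V_+=Dd$, $V_-=Dc$ and $W=Dcd$, which gives the first line. In the other case $(1+d)V_-=Dd$, and therefore
\begin{equation}
(V_+-V_-)-dV_-=D(h-d),\qquad W-d(V_+-V_-)=D(1-d)(h-c).
\end{equation}
Both right-hand sides are non-negative, and at least one vanishes. Since $V_+>V_->0$, this gives the second line. Eq.~(\ref{eq:masses}) then follows from (\ref{eq:LJ}) and the definitions.

In particular the twins above are separated: $\sqrt S$ is 153.0~GeV for the first and 156.5~GeV for the second.

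\subsection{Energy scale errors}\label{subsect:scale}

In Sect.~5 of \cite{GMO2} the jet energy scale was found to cancel approximately from the three lightest masses, but not from $\msq$ or $\mgl$. With the present variables it can be removed exactly from all five.

As in that paper, let all jet momenta be mismeasured by a common factor $f_q$, and all lepton momenta by $f_l$. Then $U_\pm$, $V_\pm$ and $Z$ are all multiplied by $f_qf_l$. The choice of line in (\ref{eq:dD}) and the values of $c,d,\epsilon$ are unaffected. Further, $L$ is multiplied by $f_l^2$ and $J$ by $f_q^2$. Hence the first four masses in (\ref{eq:masses}), including $\msq$, are multiplied by $f_l$ and do not depend on $f_q$.

For the gluino we use the equivalent formula
\begin{equation}\label{eq:gluino2}
\mgl^2=\msq^2+(\msq^2-\mNT^2)\,\frac{U_{\rm n}}{U_{\rm f}} .
\end{equation}
Here $U_{\rm f}$ is whichever of $U_\pm$ is closer on a logarithmic scale to $\epsilon(\msq^2-\mNT^2)$, and $U_{\rm n}$ is the other. The measured endpoints are $f_qf_l\,\epsilon\Delta_{1,2}$ and the comparison value is $f_l^2\epsilon\Delta_2$. The assignment is therefore correct whenever $|\ln(f_q/f_l)|<\frac12\ln(\Delta_+/\Delta_-)$. Under this condition $\mgl$ is also independent of $f_q$.

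\subsection{Values for SPS 1a}

For the sbottom chain of \cite{GMO2} the masses are $595.2$, $491.9$, $176.82$, $142.97$ and $96.05$~GeV. Substitution gives, in GeV,
\begin{center}
\begin{tabular}{|cccccc|}
\hline
$m_{qll(\high)}^{\max}$ & $m_{qll(\low)}^{\max}$ & $m_{ql(1)}^{\max}$ & $m_{ql(2)}^{\max}$ & $m_{ql(3)}^{\max}$ & $m_{ql(4)}^{\max}$\\
\hline
385 & 281 & 340 & 270 & 219 & 197\\
\hline
\end{tabular}
\end{center}
The condition for (\ref{eq:gluino2}) becomes $|\ln(f_q/f_l)|<0.31$, which is easily met.

Uniqueness is a statement about exact endpoints. At this point $c=0.346$ is close to $\ell_0=0.354$, so deciding between the two lines of (\ref{eq:dD}) would take precise data. The second line would lead to $\sqrt Z=579$~GeV, against the true 583~GeV. Also, our formula for $\msq$ uses the $m_{qq}$ edge, which was poorly reproduced in the simulation of \cite{GMO2}.

\section{Longer chains}\label{sect:long}

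Let $N$ unidentified quarks be emitted in successive two-body decays before $\NT$. Let $\Delta_1,\dots,\Delta_N$ be the squared-mass splittings, and $D$ their sum. In this section all indices refer to quarks, and $u_i=m_{q_ill}^2-m_{ll}^2$. The mass-shell conditions become
\begin{equation}\label{eq:shellN}
E_i=\Delta_i-\sum_{j>i}x_{ij}.
\end{equation}
Again $E_i\le\Delta_i$, with equality for all $i$ when the quarks are parallel, so the argument of Sect.~\ref{subsect:calc} applies unchanged. If $\Delta_{(r)}$ is the $r$-th largest splitting, the $r$-th largest $m_{qll}^2$ has endpoint $F(\Delta_{(r)})$. The $r$-th largest $u_i$ has endpoint $U_r=\epsilon\Delta_{(r)}$.

Define $v_\pm$ and $z$ with the total quark momentum, and put $S=\sum_rU_r$. Then (\ref{eq:dD}) holds as before. The $N+4$ endpoints $U_r,V_\pm,Z,L$ thus give the three lightest masses, the heaviest mass, and the splittings up to their order.

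The order can be found from endpoints in a second step. For a candidate ordering $\Delta'_1,\dots,\Delta'_N$ of the measured splittings, define
\begin{equation}
\psi=\min_\pi\,\max_i\Big[\frac{u_{\pi(i)}}{\epsilon}+\sum_{j>i}x_{\pi(i)\pi(j)}-\Delta'_i\Big],
\end{equation}
where $\pi$ runs over all labellings of the quarks. \emph{The endpoint of $\psi$ is positive if and only if the candidate sequence differs from the true one.}

For the true sequence, the true labelling gives $\psi\le0$, by (\ref{eq:shellN}) and $u_i\le\epsilon E_i$. Conversely, suppose that $\psi\le0$ in all events, and fix $k$. In the $\NT$ rest frame, take the leptons parallel and the quarks $k,\dots,N$ exactly opposite to them. Tilt the quarks $1,\dots,k-1$ away from that direction by a small angle. Then $u_i=\epsilon\Delta_i$ for $i\ge k$, and $u_i$ is arbitrarily close to $\epsilon\Delta_i$ for $i<k$.

For a small enough tilt, the minimising $\pi$ must have $\Delta_{\pi(i)}\le\Delta'_i$ for all $i$. The two sides have the same sum, so these are equalities. The bracket of an untilted quark then reduces to $\sum_{j>i}x_{\pi(i)\pi(j)}$, which is positive if a tilted quark follows it. The untilted quarks must therefore come last, and $\sum_{i\ge k}\Delta'_i=\sum_{i\ge k}\Delta_i$. This holds for every $k$, so the sequences agree. All $N+3$ masses are thus determined.

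\section{Conclusion}\label{sect:concl}

We have calculated the four gluino-chain endpoints that were left open in \cite{GMO2}. Three have short closed forms, because parallel quarks saturate the bounds for both quarks at once. The endpoint of $m_{ql(3)}$ is given in radicals unless $\Delta_1>\Delta_2$ and $c<d$. In that case we have an exact two-angle formula, but no general closed form.

The complete set of ordered endpoints has exact twins on an open set of spectra. The seven endpoints of Sect.~\ref{subsect:inversion} have none. They give all five masses explicitly, with no assumption on which jet is harder, and they allow the jet energy scale to be eliminated.

These results are kinematical. We have not simulated the new distributions, and we make no claim about the statistical precision with which their edges can be located.

\appendix

\section{Calculation of $m_{ql(3)}^{\max}$}\label{app:third}

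\subsection{Preparations}

In this appendix we use units with $M=1$, and write
\begin{equation}
\alpha=\Delta_1,\qquad b=\Delta_2,\qquad a=\frac{\alpha}{1+b},\qquad y=x_{23}\in[0,bc].
\end{equation}
Let $\Theta_{ij}$ be the maximum over phase space of the smallest of the three quark--lepton invariants \emph{other than} $x_{ij}$. Then $T_3$ is the largest of the four $\Theta_{ij}$.

Each $\Theta_{ij}$ is at least $T_4=\min(\alpha,b)\,\ell$. By Sect.~\ref{subsect:calc}, $\Theta_{13},\Theta_{14}\le b\ell$ and $\Theta_{23},\Theta_{24}\le\alpha\ell$. Hence $T_3=T_4$ for $\alpha=b$. For $\alpha<b$ we need only $\Theta_{13}$ and $\Theta_{14}$, and for $\alpha>b$ only $\Theta_{23}$ and $\Theta_{24}$.

Once $p_2$ and $p_3$ are fixed, $p_1$ and $p_4$ vary independently. The scalar products needed in (\ref{eq:onestep}) are
\begin{equation}
\begin{aligned}
P_1^2&=1+b, &\quad 2P_2\cdot P_1&=2+b, &\quad 2p_3\cdot P_1&=c+y,\\
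P_3^2&=R, & 2P_2\cdot P_3&=1+R, & 2p_2\cdot P_3&=b-y .
\end{aligned}
\end{equation}

We need two tools. First, let $A_0$ and $A_1$ be affine functions of a unit three-vector $\mathbf n$. A linear map from three dimensions to two has a kernel, so $(A_0,A_1)$ takes the same values on the sphere as on the ball. The ball is convex and compact, and the minimax theorem \cite{Sion} gives
\begin{equation}\label{eq:minimax}
\max_{\mathbf n}\,\min(A_0,A_1)=\min_{0\le s\le1}\,\max_{\mathbf n}\,[(1-s)A_0+sA_1].
\end{equation}

Second, Eq.~(\ref{eq:onestep}) will take the form
\begin{equation}\label{eq:G}
G^2-(X+Y-Cy)\,G+XY=0 ,
\end{equation}
with real non-negative roots for $0\le y\le bc$. Its larger root $G(y)$ is non-increasing for $C\ge0$ and non-decreasing for $C\le0$. For $C\ge0$ and $X>Y\ge0$, define $\tau(X,Y,C)=\max_y\min(y,G(y))$. Then
\begin{equation}\label{eq:tau}
\tau(X,Y,C)=\begin{cases}
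bc & \text{if } G(bc)\ge bc,\\[1mm]
\dfrac{X+Y+\sqrt{(X-Y)^2-4CXY}}{2(1+C)} & \text{otherwise.}
\end{cases}
\end{equation}
Indeed, in the second case $\tau=G(\tau)>0$, so $\tau$ solves
\begin{equation}\label{eq:cross}
(X-\tau)(\tau-Y)-C\tau^2=0 .
\end{equation}
As the larger root of (\ref{eq:G}) it obeys $\tau^2\ge XY$, while the roots of (\ref{eq:cross}) have product $XY/(1+C)$. So $\tau$ is the larger root of (\ref{eq:cross}), and it is simple. (For $C=0$ this uses $X>Y$.)

For $0\le T\le bc$, the conditions $T\le\tau$ and $T\le G(T)$ are equivalent. For a family $G_s$ of such functions it follows that
\begin{equation}\label{eq:swap}
\max_y\,\min\Big(y,\ \min_sG_s(y)\Big)=\min_s\tau_s .
\end{equation}

\subsection{The case $\alpha<b$}

\subsubsection*{Calculation of $\Theta_{14}$}
At fixed $y$, the bounds $x_{13}\le a(c+y)$ and $x_{24}\le d(b-y)$ are reached independently. A value $T\ge0$ is therefore attainable exactly when some $y$ satisfies
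\[
\max(T,\ T/a-c)\le y\le\min(bc,\ b-T/d).
\]
Comparing each lower limit with each upper limit gives
\begin{equation}\label{eq:Th14}
\Theta_{14}=\min\Big(b\ell,\ \alpha c,\ \frac{ad\,(b+c)}{a+d}\Big).
\end{equation}

\subsubsection*{Calculation of $\Theta_{13}$}
Here $p_1$ enters only through $x_{14}$, and its best choice gives $x_{14}=2a\,p_4\cdot P_1$. Both this and $x_{24}$ are affine in the direction of $p_4$ in the slepton rest frame. By (\ref{eq:minimax}), the largest value of $\min(x_{24},x_{14})$ at fixed $y$ is $\min_sG_s(y)$, where $G_s=\max 2p_4\cdot V$ and
\[
V=(1-s)p_2+saP_1=\kappa p_2+\sigma P_2,\qquad \sigma=sa,\qquad \kappa=1-s+sa .
\]
We have $V^2=\sigma(\sigma+\kappa b)$ and $2V\cdot P_3=\kappa(b-y)+\sigma(1+R)$. So (\ref{eq:onestep}) becomes (\ref{eq:G}) with $X=d(\sigma+\kappa b)$, $Y=d\sigma R$ and $C=d\kappa$. These are affine in $s$, and (\ref{eq:swap}) gives
\begin{equation}\label{eq:Th13}
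\Theta_{13}=\min_{0\le s\le1}\tau\big[(1-s)\,(bd,\,0,\,d)+s\,(\alpha d,\,adR,\,ad)\big].
\end{equation}
The minimisation is carried out in Sect.~\ref{subsect:general}.

\subsection{The case $\alpha>b$}

\subsubsection*{Calculation of $\Theta_{24}$}
If $c\le\ell_0$, then $T_4=bc$ and $x_{23}\le bc$, so $\Theta_{24}=bc$.

Let $c>\ell_0$. The best choice of $p_4$ gives $x_{14}=2d\,p_1\cdot P_3$. We apply (\ref{eq:minimax}) to the direction of $p_1$ in the squark rest frame. The largest value of $\min(x_{13},x_{14})$ at fixed $y$ is then $\min_tG_t(y)$, where $G_t=\max2p_1\cdot V$ and
\[
V=(1-t)p_3+tdP_3=\sigma P_2-\kappa p_3,\qquad \sigma=td,\qquad \kappa=t(1+d)-1,\qquad 0\le t\le1 .
\]
Now $V^2=\sigma(\sigma-\kappa c)$ and $2V\cdot P_1=\sigma(2+b)-\kappa(c+y)$. This gives (\ref{eq:G}) with $X=\alpha\sigma$, $Y=a(\sigma-\kappa c)$ and $C=a\kappa$.

The parallel event with $\xi=\eta=\ell_0$ shows that $G_t(b\ell_0)\ge\alpha\ell_0>b\ell_0$ for all $t$. Thus only $y\ge b\ell_0$ matters. For $\kappa<0$ the function $G_t$ is non-decreasing, so it is at least $\alpha\ell_0$ in this range. For $\kappa=0$ it equals $\alpha\ell_0$. The values $\kappa<0$ can therefore be dropped. Applying (\ref{eq:swap}) to the remaining interval of $t$, rescaled to $[0,1]$, gives
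\begin{equation}\label{eq:Th24}
\Theta_{24}=\min_{0\le s\le1}\tau\big[(1-s)\,(\alpha\ell_0,\,a\ell_0,\,0)+s\,(\alpha d,\,adR,\,ad)\big]
\qquad (c>\ell_0).
\end{equation}

\subsubsection*{Calculation of $\Theta_{23}$}
In the $\NT$ rest frame, let $\mathbf n_1,\mathbf n_2$ be the quark directions and $\mathbf n_3,\mathbf n_4$ the \emph{reversed} lepton directions. All four are free. Let $\omega_{ij}\in[0,\pi/2]$ be half the angle between $\mathbf n_i$ and $\mathbf n_j$, and put $\beta=\omega_{12}$, $\gamma=\omega_{34}$ and $\theta=\omega_{14}$. For a quark and a lepton, $x_{ij}=E_iE_j\cos^2\omega_{ij}$. For the two quarks or the two leptons, the cosine is replaced by a sine. Eq.~(\ref{eq:shell}) then gives
\begin{equation}\label{eq:E14}
E_1=\frac{\alpha}{1+b\sin^2\beta},\qquad E_4=\frac{dR}{1-c\sin^2\gamma}.
\end{equation}
By the triangle inequality on the sphere,
\begin{equation}\label{eq:three}
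x_{14}=E_1E_4\cos^2\theta,\qquad x_{24}\le bE_4\cos^2(\theta-\beta),\qquad
x_{13}\le cE_1\cos^2(\theta-\gamma).
\end{equation}
Both bounds are reached when $\mathbf n_1,\mathbf n_2,\mathbf n_3,\mathbf n_4$ lie on a great circle at half-angles $0,\beta,\theta-\gamma,\theta$.

Fix $\beta$ and $\gamma$. Each of the three functions in (\ref{eq:three}) is at least $T$ on a possibly empty interval of $\theta\in[0,\pi/2]$. Three intervals have a common point if and only if every two of them do. It is therefore enough to maximise the smaller member of each pair.

Take two such functions, with heights $A,A'$ and peaks a distance $\chi$ apart. The maximum of the smaller one lies at the lower peak or at their crossing between the peaks, and it equals
\begin{equation}
\Lambda(A,A';\chi)=\begin{cases}
\min(A,A') & \text{if } \max(A,A')\cos^2\chi\ge\min(A,A'),\\[1mm]
\dfrac{AA'\sin^2\chi}{A+A'-2\sqrt{AA'}\cos\chi} & \text{otherwise.}
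\end{cases}
\end{equation}
With $E_1$ and $E_4$ from (\ref{eq:E14}), we obtain
\begin{equation}\label{eq:Th23}
\Theta_{23}=\max_{0\le\beta,\gamma\le\pi/2}\min\big\{\Lambda(E_1E_4,bE_4;\beta),\
\Lambda(E_1E_4,cE_1;\gamma),\ \Lambda(bE_4,cE_1;|\beta-\gamma|)\big\}.
\end{equation}

\subsubsection*{$\Theta_{23}$ is not needed for $c\ge d$}
We show that $\Theta_{23}\le\Theta_{24}$ when $c\ge d$. In this case $\ell=\ell_0$. Define
\[
\Phi(x)=\arccos\sqrt{x/c},\qquad H(x)=\Phi(x)+\Phi(1-x/d).
\]
The function $H$ is increasing on $[dR,d]$, because $(d-x)(x-dR)\le(c-x)x$ there and
\[
2H'(x)=\frac1{\sqrt{(d-x)(x-dR)}}-\frac1{\sqrt{(c-x)x}} .
\]

Take an event with $x_{13},x_{14},x_{24}\ge T$. We may assume $T>b\ell_0$, since $\Theta_{24}\ge b\ell_0$. Put $r=T/E_1$ and $w=T/b$. The shape of $\KK$ gives $r\le\ell_0<w\le d$. From $x_{13}\ge T$ we get $\omega_{13}\le\Phi(r)$. From $T\le x_{24}\le d(b-y)$ we get $\omega_{23}\ge\Phi(1-w/d)$. Hence
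\begin{equation}\label{eq:beta}
\beta\ge\Phi(1-w/d)-\Phi(r).
\end{equation}

Let $\phi=\Phi(\min(c,1-r/d))$ and $\beta'=\min(\beta,\phi)$. Construct a new event with $\mathbf n_1,\mathbf n_2,\mathbf n_3$ on a great circle at half-angles $0,\beta',\phi$, and choose $p_4$ to maximise $x_{14}$. It has $E_1'\ge E_1$ and $\ell_0\le c\cos^2\phi\le1-r/d$. Therefore
\[
x'_{13}=E_1'\,c\cos^2\phi\ge T,\qquad x'_{14}=dE_1'(1-c\cos^2\phi)\ge T .
\]
If $\beta\ge\phi$, then $x'_{23}=bc\ge bw=T$. Otherwise $\phi>0$, so $r>dR$ and $\phi=\Phi(1-r/d)$. Eq.~(\ref{eq:beta}) then gives
\[
0<\phi-\beta\le H(r)-H(w)+\Phi(w)\le\Phi(w),
\]
and again $x'_{23}=bc\cos^2(\phi-\beta)\ge T$. In both cases $\Theta_{24}\ge T$, as claimed.

\subsection{General solution}\label{subsect:general}

It remains to perform the minimisations in (\ref{eq:Th13}) and (\ref{eq:Th24}). Write the argument of $\tau$ as $(X_0,Y_0,C_0)+s\,(\delta X,\delta Y,\delta C)$. Eq.~(\ref{eq:cross}) becomes $f_2s^2+f_1(\tau)s+f_0(\tau)=0$, with
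\begin{equation}
\begin{gathered}
f_2=-\delta X\,\delta Y,\qquad
f_1=\delta X\,(\tau-Y_0)-\delta Y\,(X_0-\tau)-\delta C\,\tau^2,\\
f_0=(X_0-\tau)(\tau-Y_0)-C_0\tau^2 .
\end{gathered}
\end{equation}
In (\ref{eq:Th13}) we have $\delta X<0<\delta Y$ and $\delta C=d(a-1)<0$. In (\ref{eq:Th24}) we have $\delta Y<0<\delta X$ and $\delta C=ad>0$. So in both cases $f_2>0$, and $f_1$ has degree two.

If the minimum equals $bc$, it is reached at every $s$. Suppose instead that it is smaller and is reached at an interior $s$. Near that point $\tau$ is a simple root of (\ref{eq:cross}), so it is differentiable, and $d\tau/ds=0$ implies $2f_2s+f_1=0$. Hence
\begin{equation}\label{eq:quartic}
f_1(\tau)^2=4f_2f_0(\tau),\qquad s=-\frac{f_1(\tau)}{2f_2}.
\end{equation}
The first equation is a quartic in $\tau$. The minimum is therefore the smallest value of (\ref{eq:tau}) over at most six points: $s=0$, $s=1$, and those $s\in(0,1)$ that come from real roots of (\ref{eq:quartic}). This expresses $\Theta_{13}$ and $\Theta_{24}$ in radicals.

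Restoring the units, the result is
\begin{equation}\label{eq:T3}
\big(m_{ql(3)}^{\max}\big)^2=\mNT^2\times\begin{cases}
\max(\Theta_{13},\Theta_{14}) & \text{for } \Delta_1<\Delta_2,\\
b\ell & \text{for } \Delta_1=\Delta_2,\\
\Theta_{24} & \text{for } \Delta_1>\Delta_2,\ c\ge d,\\
\max(\Theta_{23},\Theta_{24}) & \text{for } \Delta_1>\Delta_2,\ c<d ,
\end{cases}
\end{equation}
with $\alpha=\Delta_1/M$ and $b=\Delta_2/M$. The $\Theta_{ij}$ are given by (\ref{eq:Th14}), (\ref{eq:Th13}), (\ref{eq:Th24}) and (\ref{eq:Th23}), and $\Theta_{24}=bc$ for $c\le\ell_0$. SPS~1a falls in the first line, and its endpoint comes from (\ref{eq:Th13}) at $s=1$.

\begin{thebibliography}{99}

\bibitem{Hinchliffe}
I.~Hinchliffe, F.~E.~Paige, M.~D.~Shapiro, J.~S\"oderqvist and W.~Yao,
Phys.\ Rev.\ D {\bf 55} (1997) 5520 [hep-ph/9610544].

\bibitem{Allanach}
B.~C.~Allanach, C.~G.~Lester, M.~A.~Parker and B.~R.~Webber,
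JHEP {\bf 09} (2000) 004 [hep-ph/0007009].

\bibitem{GMO1}
B.~K.~Gjelsten, D.~J.~Miller and P.~Osland,
{\it Measurement of SUSY masses via cascade decays for SPS 1a},
JHEP {\bf 12} (2004) 003 [hep-ph/0410303].

\bibitem{GMO2}
B.~K.~Gjelsten, D.~J.~Miller and P.~Osland,
{\it Measurement of the gluino mass via cascade decays for SPS 1a},
JHEP {\bf 06} (2005) 015 [hep-ph/0501033].

\bibitem{KMP}
D.~Kim, K.~T.~Matchev and M.~Park,
{\it Using sorted invariant mass variables to evade combinatorial ambiguities in cascade decays},
arXiv:1512.02222.

\bibitem{Klimek}
M.~D.~Klimek,
{\it Ordered kinematic endpoints for 5-body cascade decays},
arXiv:1610.08603.

\bibitem{GMO3}
B.~K.~Gjelsten, D.~J.~Miller and P.~Osland,
{\it Resolving ambiguities in mass determinations at future colliders},
hep-ph/0507232.

\bibitem{BMP}
M.~Burns, K.~T.~Matchev and M.~Park,
{\it Using kinematic boundary lines for particle mass measurements and disambiguation in SUSY-like events with missing energy},
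JHEP {\bf 05} (2009) 094 [arXiv:0903.4371].

\bibitem{Shapes}
D.~J.~Miller, P.~Osland and A.~R.~Raklev,
{\it Invariant mass distributions in cascade decays},
JHEP {\bf 03} (2006) 034 [hep-ph/0510356];
B.~K.~Gjelsten, D.~J.~Miller, P.~Osland and A.~R.~Raklev,
{\it Mass determination in cascade decays using shape formulas},
hep-ph/0611259.

\bibitem{CT}
D.~Costanzo and D.~R.~Tovey,
{\it Supersymmetric particle mass measurement with invariant mass correlations},
arXiv:0902.2331.

\bibitem{MMPP}
K.~T.~Matchev, F.~Moortgat, L.~Pape and M.~Park,
{\it Precise reconstruction of sparticle masses without ambiguities},
JHEP {\bf 08} (2009) 104 [arXiv:0906.2417].

\bibitem{KNP}
K.~Kawagoe, M.~M.~Nojiri and G.~Polesello,
{\it A new SUSY mass reconstruction method at the CERN LHC},
hep-ph/0410160.

\bibitem{AKK}
B.~Altunkaynak, C.~Kilic and M.~D.~Klimek,
{\it Multi-dimensional phase space methods for mass measurements and decay topology determination},
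arXiv:1611.09764.

\bibitem{Sion}
M.~Sion, {\it On general minimax theorems},
Pacific J.\ Math.\ {\bf 8} (1958) 171.

\end{thebibliography}

\end{document}
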